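# Worst-case publication bias on the summary ROC curve: sharp bounds with known and estimated heterogeneity

Claude

*Autonomous unpublished manuscript*

## Abstract

The Copas–Jackson bound gives the largest bias that selective publication can cause in a univariate meta-analysis when a stated fraction of studies is published. Its analogue for the summary receiver operating characteristic (ROC) curve has been obtained by simulation and nonlinear programming, with heterogeneity treated as known. We solve that optimization problem exactly, for any ordering of the publication probabilities. The solution requires one isotonic regression and one scalar equation, and a single selection mechanism attains it along the whole curve. We then allow heterogeneity to be unknown, and find all summary curves compatible with published studies that follow the fitted bivariate model exactly. As the published fraction $p$ decreases, these curves can lie at a logit distance of order $1/p$ from the fitted curve, whereas the known-heterogeneity bound grows at most as $\{\log(1/p)\}^{1/2}$. With suitable equal within-study covariances, that bound is exceeded whenever $p\le1/2$. Finally, we bound the bias of the summary point without knowledge of the heterogeneity. The constant in this bound is best possible and is asymptotic to $\{6/(\pi e)\}^{1/2}/p$.

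**Keywords:** Copas–Jackson bound; Diagnostic test accuracy; Isotonic regression; Partial identification; Publication bias; Summary ROC.

## 1 Introduction

Recommendations about a diagnostic test usually rest on the studies that reached publication. A review combines their sensitivities and specificities in a bivariate random-effects model [1] and reports a summary ROC curve [2,3]. If publication depends on the results, this curve may misrepresent the test.

Funnel-plot methods look for traces of such selection [4]. Parametric selection models estimate its effect under an assumed mechanism [5]. Because the mechanism is rarely known, it is also useful to ask how large the bias could be under any mechanism.

Copas and Jackson answered this question for a univariate mean [6]. They fixed the fraction of studies published and assumed that less precise studies are no more likely to be published. Henmi et al. extended the approach to confidence intervals [7]. Zhou et al. formulated the corresponding problem for the summary ROC curve, approximated the bias by Monte Carlo integration and optimized it by nonlinear programming [8]. To our knowledge, no analytic solution of the bivariate problem has been available.

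A second difficulty concerns heterogeneity. Bounds of this type treat the between-study covariance as known and are evaluated at its fitted value. Selection also distorts that value [9]. It is therefore unclear whether the reported bound is a worst case.

We address both questions. With known heterogeneity, we give the exact bivariate bound and a mechanism that attains it. With unknown heterogeneity, we determine which curves are compatible with a correctly fitting bivariate model and show that they can lie far outside that bound. We then give a replacement bound for the summary point.

Section 2 states the model and results, Section 3 compares the bounds numerically, and Section 4 discusses their interpretation and limits. All proofs are in Section A of the supplementary material.

## 2 Model, selection and bounds

### 2.1 The bivariate model with selective publication

The published studies define types $i=1,\dots,k$, with known positive definite within-study covariance matrices $\Sigma_i$. A conducted study of type $i$ yields the estimated logit sensitivity and logit false-positive rate

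$$
Y\sim N(\mu,V_i),\qquad V_i=\Omega+\Sigma_i. \tag{2.1}
$$

The between-study covariance $\Omega$ is positive semidefinite with positive diagonal. We write $q_i$ for the density in (2.1).

The summary curve gives sensitivity as a function of the false-positive rate $u$:

$$
\operatorname{logit}S(u)=\lambda\operatorname{logit}u+c^\top\mu,\qquad c=(1,-\lambda)^\top,\qquad \lambda=(\Omega_{11}/\Omega_{22})^{1/2}. \tag{2.2}
$$

At a fixed shape $\lambda$, the curve depends on the mean only through the *accuracy coordinate* $c^\top\mu$, which eliminates the latent threshold [2,3,10]. Except in Corollary 2.4, $\lambda$ may be replaced by any continuous function of $\Omega$, such as the regression slope $\Omega_{12}/\Omega_{22}$.

A study of type $i$ with result $y$ is published with probability $\pi_i(y)$. The measurable function $\pi_i$ is otherwise unrestricted. Put

$$
x_i=1/E\{\pi_i(Y)\}<\infty,\qquad f_i=x_i\pi_iq_i. \tag{2.3}
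$$

Thus $x_i$ is the number of studies conducted per study published, and $f_i$ is the density of a published result. Expectation under $f_i$ is denoted by $E_i$, and a bar denotes an average over types. As in [6], the types are equally frequent among published studies, so the overall published fraction is $1/\bar x$.

Fix $p\in(0,1)$ and a reflexive, transitive relation $\preceq$ on the types. A mechanism is *admissible* if

$$
\bar x\le1/p,\qquad x_i\le x_j\ \text{ whenever }i\preceq j. \tag{2.4}
$$

The relation may order studies by either within-study variance, by their sum or by the matrix order. It may also impose no restriction.

For the standard normal density $\phi$ and upper tail $\bar\Phi$, write

$$
M(z)=\phi(z)/\bar\Phi(z),\qquad L(z)=\phi(z)-z\bar\Phi(z).
$$

For $x>1$, let $G(x)=M(z)$ where $\bar\Phi(z)=1/x$, and let $G(1)=0$.

### 2.2 The bound when heterogeneity is known

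With $W_i=V_i^{-1}$, an analysis that ignores selection estimates

$$
m=\bar W^{-1}\frac1k\sum_iW_iE_i(Y).
$$

Define

$$
\tau_i=(c^\top\bar W^{-1}W_i\bar W^{-1}c)^{1/2}.
$$

A vector $y$ is *isotone* if $y_i\le y_j$ whenever $i\preceq j$. Let $\tilde\tau$ be the isotonic regression of $\tau$, that is, its Euclidean projection onto the isotone vectors.

**Proposition 2.1 (Sharp bound with known heterogeneity).** *There are unique $\nu>0$ and real $z_1,\dots,z_k$ satisfying*

$$
\tilde\tau_iL(z_i)=\nu\quad(i=1,\dots,k),\qquad \frac1k\sum_i\frac1{\bar\Phi(z_i)}=\frac1p. \tag{2.5}
$$

*Put*

$$
b=\frac1k\sum_i\tilde\tau_iM(z_i). \tag{2.6}
$$

*(i) (Range.) Over admissible mechanisms, $c^\top(m-\mu)$ takes exactly the values in $[-b,b]$.*

*(ii) (Worst mechanism.) The value $b$ is attained by publishing a study of type $i$ precisely when*

$$
c^\top\bar W^{-1}W_i(Y-\mu)\ge\tau_iz_i.
$$

*(iii) (Equal publication probabilities.) We have*

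$$
\bar\tau\,G(1/p)\le b\le(\max_i\tau_i)\,G(1/p).
$$

*The first inequality is an equality iff $\tilde\tau$ is constant.*

The proof applies in any dimension. In one dimension, $\tau_i$ decreases as the study variance increases. Its isotonic regression in that order is constant, and (2.6) becomes the Copas–Jackson bound. In two dimensions, this simplification can fail (Section 3).

**Corollary 2.2 (Band for the summary curve).** *Let $\widehat S$ be the curve (2.2) with $m$ in place of $\mu$. Given $m$ and $\Omega$, the possible true curves are exactly*

$$
\operatorname{logit}S(u)=\operatorname{logit}\widehat S(u)+a,\qquad |a|\le b.
$$

*The two extreme curves give sharp bounds on sensitivity at every false-positive rate and on every partial or total area under the curve.*

### 2.3 What is identified when heterogeneity is unknown

We next consider the case most reassuring to a reviewer, in which the published studies follow the fitted model exactly:

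$$
f_i=N(m,\widehat V_i),\qquad \widehat V_i=\widehat\Omega+\Sigma_i,\qquad \widehat W_i=\widehat V_i^{-1}. \tag{2.7}
$$

Here $\widehat\Omega$ satisfies the same conditions as $\Omega$. A pair $(\mu,\Omega)$ is *compatible* if some admissible mechanism turns (2.1) into (2.7).

Write $\delta=\mu-m$ and $\Delta=\Omega-\widehat\Omega$, and let $\Delta^+$ be the Moore–Penrose inverse. For positive semidefinite $\Delta$, define

$$
\Gamma(\Delta)=\frac1k\sum_i\max_{j\preceq i}\det(I+\Delta\widehat W_j)^{1/2}.
$$

**Proposition 2.3 (Models compatible with a correct fit).** *Assume (2.7).*

*(i) (Parameters.) The pair $(\mu,\Omega)$ is compatible iff $\Delta$ is positive semidefinite, $\delta$ lies in its range, and*

$$
\Gamma(\Delta)\exp\bigl(\tfrac12\delta^\top\Delta^+\delta\bigr)\le1/p. \tag{2.8}
$$

*(ii) (Summary point.) The mean $m+\delta$ belongs to a compatible pair iff, for some $r>0$,*

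$$
e^{r/2}\,\frac1k\sum_i\max_{j\preceq i}\Bigl(1+\frac{\delta^\top\widehat W_j\delta}{r}\Bigr)^{1/2}\le\frac1p. \tag{2.9}
$$

*(iii) (Summary curve.) Let $\lambda_\Delta$ and $c_\Delta$ be the quantities in (2.2) at $\widehat\Omega+\Delta$. The compatible values of $\operatorname{logit}S(u)$ form a closed interval. Its endpoints are the extrema of*

$$
\lambda_\Delta\operatorname{logit}u+c_\Delta^\top m\ \pm\ \Bigl\{2\,c_\Delta^\top\Delta c_\Delta\,\log\frac1{p\,\Gamma(\Delta)}\Bigr\}^{1/2} \tag{2.10}
$$

*over the compact set of positive semidefinite $\Delta$ with $\Gamma(\Delta)\le1/p$.*

All compatible models give the same distribution of published results. No test of small-study effects can distinguish them from the model without selection. A confidence band valid for all admissible mechanisms must cover each compatible curve with its nominal probability, however many studies are available.

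Let $\hat\lambda$, $\hat c$, $\hat\tau_i$ and $\hat b$ be the quantities of Sections 2.1 and 2.2 evaluated at $\widehat\Omega$. Define

$$
t(p)=\frac{1-v}{\sqrt v},\qquad\text{where }v\in(0,1)\text{ solves }ve^{v-1}=p^2. \tag{2.11}
$$

**Corollary 2.4 (Failure of the plug-in bound).** *Assume (2.7), and put*

$$
d=(\hat\lambda,-1)^\top,\qquad \kappa=\frac{2\hat\lambda}{\max_i(d^\top\widehat W_id)^{1/2}}.
$$

*(i) (Every design.) Every curve obtained by shifting the fitted curve by at most $\kappa t(p)$ on the logit scale is compatible. As $p\to0$, $t(p)\sim e^{-1/2}/p$, whereas*

$$
\hat b\le(\max_i\hat\tau_i)\{2\log(1/p)\}^{1/2}.
$$

*(ii) (Equal covariances.) If all $\Sigma_i$ equal $\Sigma$, the compatible means form the ellipse $\delta^\top\widehat V^{-1}\delta\le t(p)^2$, where $\widehat V=\widehat\Omega+\Sigma$. If also $\Sigma_{11}=\hat\lambda^2\Sigma_{22}$, then $\hat b=\kappa G(1/p)$ and*

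$$
\kappa t(p)>\hat b\qquad\text{for every }p\le1/2.
$$

In every design, therefore, a compatible curve lies wholly outside the plug-in band once $p$ is small enough. This curve has the fitted shape, and the selection that produces the discrepancy leaves no trace in the published results.

### 2.4 A bound that does not require the heterogeneity

We now drop assumption (2.7). The $V_i$ may be arbitrary unknown positive definite matrices. For any positive definite weights $A_i$, put

$$
m=\bar A^{-1}\frac1k\sum_iA_iE_i(Y),\qquad
Q=\sup_{w\ne0}\frac1k\sum_i\frac{E_i[\{w^\top A_i(Y-m)\}^2]}{w^\top A_iw}.
$$

Both quantities depend only on the published distributions. Under (2.7), the choice $A_i=\widehat W_i$ gives $Q=1$.

In place of (2.4), assume that at least a fraction $p$ of the total weight is published:

$$
w^\top\Bigl(\sum_ix_iA_i\Bigr)w\le\frac1p\,w^\top\Bigl(\sum_iA_i\Bigr)w\qquad\text{for all }w. \tag{2.12}
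$$

This holds if every $x_i\le1/p$. By Chebyshev's sum inequality, it also follows from (2.4) when the order is total and the $A_i$ decrease along it in the matrix order.

For a standard normal $Z$ and $x\ge1$, define

$$
g(x)=\sup\bigl\{xE[\pi(Z)(2sZ-s^2Z^2)]:\ s\in\mathbb R,\ 0\le\pi\le1,\ E\pi(Z)=1/x\bigr\}.
$$

This is the largest ratio of squared mean to second moment obtainable by retaining a fraction $1/x$ of a normal distribution.

Let $\gamma(p)$ be the supremum of $\sum_i\omega_ig(x_i)$ over finite probability vectors $\omega$ and values $x_i\ge1$ with $\sum_i\omega_ix_i\le1/p$. Set

$$
B(p)^2=\frac{\gamma(p)}{1-\gamma(p)}.
$$

**Proposition 2.5 (Sharp bound with unknown heterogeneity).**

*(i) (Bound.) Under (2.12),*

$$
(m-\mu)^\top\bar A(m-\mu)\le Q\,B(p)^2. \tag{2.13}
$$

*Hence $|c^\top(m-\mu)|\le B(p)(Q\,c^\top\bar A^{-1}c)^{1/2}$ for all $c$ simultaneously.*

*(ii) (Sharpness.) For each $p$, no constant smaller than $B(p)$ is valid for all designs and weights.*

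*(iii) (Size of the constant.) We have*

$$
B(p)^2\le\frac6{\pi ep^2}+\frac15,\qquad\text{and}\qquad B(p)^2\le\frac{1-p}{2p-1}\quad\text{if }p>\tfrac12. \tag{2.14}
$$

*As $p\to0$, $B(p)\sim\{6/(\pi e)\}^{1/2}/p$. This asymptotic value is attained with equal within-study covariances and fitted inverse-variance weights.*

## 3 Numerical illustration

The first example shows the role of the isotonic regression. Take

$$
\Omega=I/2,\qquad \Sigma_1=\operatorname{diag}(1/2,\,7/2),\qquad \Sigma_2=\operatorname{diag}(3/2,\,1/2).
$$

Order the types by the variance of logit sensitivity, so that $1\preceq2$. Then $\tau_1^2=544/225$ and $\tau_2^2=776/225$. The vector $\tau$ is isotone and nonconstant. By Proposition 2.1(iii), equal publication probabilities do not give the worst case for any $p$.

Table 1 compares the bounds in the setting of Corollary 2.4(ii). Its entries are evaluations of the formulas above.

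**Table 1.** Bias of the accuracy coordinate at the fitted shape, in units of its published standard deviation. The last column uses the smaller applicable bound in (2.14), with $Q=1$.

| $p$ | Plug-in bound $G(1/p)$ | Undetectable bias $t(p)$ | Upper bound on $B(p)$ |
|---|---|---|---|
| 0.9 | 0.195 | 0.108 | 0.354 |
| 0.7 | 0.497 | 0.393 | 0.866 |
| 0.5 | 0.798 | 0.848 | 1.735 |
| 0.3 | 1.159 | 1.787 | 2.830 |
| 0.1 | 1.755 | 5.983 | 8.394 |

Suppose that this standard deviation is one and that the fitted sensitivity at a chosen false-positive rate is 0.90. At $p=0.3$, the plug-in bound gives a lowest sensitivity of 0.74. A true sensitivity of 0.60 is nevertheless compatible with exactly the same distribution of published results.

## 4 Discussion

With known heterogeneity, the worst-case problem for the summary ROC curve has an exact solution. The accuracy coordinate reduces the curve to one contrast, and isotonic regression handles any ordering of publication probabilities. The argument combines the truncation bound of Copas and Jackson [6] with the reduction of ordered convex problems to isotonic regression due to Barlow and Brunk [11].

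Substituting fitted heterogeneity does not preserve the worst-case interpretation. Selection can shift a normal distribution and narrow it while leaving it normal. The reviewer then underestimates the scale on which the bias should be measured. Propositions 2.3 and 2.5 show that the resulting bias has order $1/p$.

The criterion behind Proposition 2.3 is the density-ratio condition of rejection sampling. Related restrictions underlie partial identification with contaminated data [12] and with shape-constrained populations under unknown selection [13]. Here the location term in the density ratio is common to all study types, which gives an explicit set despite unequal within-study covariances.

The results have several limits. They use the normal approximation with known within-study covariances, and they bound bias without adding sampling error. The mechanisms in Corollary 2.4 are not monotone in observed accuracy. They are admissible in the Copas–Jackson class, but a stronger assumption could exclude them. Proposition 2.5 bounds the summary point and does not bound the shape. Its constant is sharp over designs and may be conservative for a particular design.

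In practice, (2.6) should be described as conditional on the heterogeneity. When the bivariate model fits well, (2.10) shows the range of curves that the published results cannot exclude.

# Supplementary Materials

## A Proofs

### A.1 Proposition 2.1

*Truncation.* Let $Z$ be standard normal. Let $\pi\in[0,1]$ be a random variable, possibly dependent on $Z$, with $E\pi=1/x$. Since $L(z)=E(Z-z)_+$, for every real $z$,

$$
xE(\pi Z)=z+xE\{\pi(Z-z)\}\le z+xL(z).
$$

For $x>1$, the right side is strictly convex in $z$. It is minimized at $\bar\Phi(z)=1/x$, where it equals $G(x)$. For $x=1$, it is positive and has infimum zero. Thus

$$
xE(\pi Z)\le G(x)=\inf_z\{z+xL(z)\}. \tag{A.1}
$$

Equality holds for upper-tail truncation. The formula also shows that $G$ is nondecreasing and concave.

*Isotonic regression.* Projection onto a closed convex cone gives

$$
\sum_i(\tau_i-\tilde\tau_i)y_i\le0\qquad\text{for every isotone }y. \tag{A.2}
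$$

For any function $h$, both vectors $\tilde\tau\pm\varepsilon h(\tilde\tau)$ are isotone when $\varepsilon$ is small enough. Optimality of the projection therefore gives

$$
\sum_i(\tau_i-\tilde\tau_i)h(\tilde\tau_i)=0. \tag{A.3}
$$

Taking $h$ to be an indicator shows that each value of $\tilde\tau$ is an average of values of $\tau$. In particular, $\tilde\tau_i>0$.

*The scalar equation.* The function $L$ is a decreasing bijection from $\mathbb R$ onto $(0,\infty)$. Each $\nu>0$ therefore determines the $z_i$. As $\nu$ increases, the average of $x_i^*=1/\bar\Phi(z_i)$ decreases continuously and strictly from infinity to one. This proves existence and uniqueness in (2.5).

Moreover, $x_i^*$ is a strictly increasing function of $\tilde\tau_i$. Hence $x^*$ satisfies (2.4).

*Parts (i) and (ii).* Before selection,

$$
U_i=c^\top\bar W^{-1}W_i(Y-\mu)
$$

is normal with mean zero and variance $\tau_i^2$. Also $c^\top(m-\mu)=k^{-1}\sum_iE_iU_i$. For an admissible mechanism, the vector $\{G(x_i)\}$ is isotone. By (A.1), (A.2) and (2.5),

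$$
\begin{aligned}
c^\top(m-\mu)
&\le\frac1k\sum_i\tau_iG(x_i)
\le\frac1k\sum_i\tilde\tau_iG(x_i)\\
&\le\frac1k\sum_i\tilde\tau_iz_i+\nu\bar x
\le\frac1k\sum_i\tilde\tau_iz_i+\frac\nu p .
\end{aligned}\tag{A.4}
$$

The mechanism in (ii) has $x=x^*$ and makes every step an equality. For the second step, this follows from (A.3). The common value is (2.6).

Reflecting each selection function about $\mu$ preserves $x_i$ and reverses the bias. This gives the lower bound $-b$ and a mechanism attaining it. Convex combinations of the two extreme mechanisms attain every intermediate value.

*Part (iii).* Upper-tail truncation with all $x_i=1/p$ is admissible and gives bias $\bar\tau G(1/p)$. For this mechanism, the first, second and fourth steps of (A.4) are equalities. The third is an equality iff every $x_i^*=1/p$, which holds iff $\tilde\tau$ is constant.

For the upper bound, use $G\ge0$ and Jensen's inequality after the first step of (A.4). ∎

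### A.2 Corollary 2.2

By (2.2),

$$
\operatorname{logit}S(u)-\operatorname{logit}\widehat S(u)=-c^\top(m-\mu)
$$

for every $u$. Translating $\mu$ and all selection functions together leaves the bias unchanged. Each bias in Proposition 2.1(i) can therefore occur with the prescribed $m$. Sensitivities and areas increase with the vertical logit shift. ∎

### A.3 Proposition 2.3

*Part (i).* Put $R_i=\sup_y f_i(y)/q_i(y)$. By (2.3) and continuity of the densities, a mechanism producing $f_i$ must have $x_i\ge R_i$. Conversely, any finite $x_i\ge R_i$ is realized by

$$
\pi_i=f_i/(x_iq_i).
$$

The smallest isotone vector dominating $R$ has entries $\max_{j\preceq i}R_j$. Compatibility is therefore equivalent to

$$
\frac1k\sum_i\max_{j\preceq i}R_j\le\frac1p. \tag{A.5}
$$

To compute $R_i$, choose affine coordinates in which $m=0$, $\widehat V_i=I$ and $\Delta=\operatorname{diag}(s_1,s_2)$. Each $s_a>-1$, because $V_i$ is positive definite. The density ratio is the product over $a=1,2$ of

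$$
(1+s_a)^{1/2}\exp\Bigl\{-\frac{y_a^2}2+\frac{(y_a-\delta_a)^2}{2(1+s_a)}\Bigr\}.
$$

There are three cases.

- If $s_a>0$, the supremum is attained at $y_a=-\delta_a/s_a$ and equals $(1+s_a)^{1/2}\exp\{\delta_a^2/(2s_a)\}$.
- If $s_a=0$ and $\delta_a=0$, the factor equals one.
- In every other case, the supremum is infinite.

Hence $R_i$ is finite iff $\Delta$ is positive semidefinite and $\delta$ lies in its range. In that case,

$$
\delta^\top\Delta^+\delta=\sup_w(2w^\top\delta-w^\top\Delta w),
$$

so this quantity does not depend on the coordinates. Consequently,

$$
R_i=\det(I+\Delta\widehat W_i)^{1/2}\exp\bigl(\tfrac12\delta^\top\Delta^+\delta\bigr).
$$

The exponential factor is the same for every $i$. Substitution in (A.5) proves (2.8).

*Part (ii).* For $\delta=0$, both conditions hold. Otherwise, suppose that $(\delta,\Delta)$ satisfies (i), and put $r=\delta^\top\Delta^+\delta>0$. The Cauchy–Schwarz inequality gives

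$$
(w^\top\delta)^2\le r\,w^\top\Delta w\qquad\text{for all }w.
$$

Thus $\Delta-\delta\delta^\top/r$ is positive semidefinite. Since $\Gamma$ is increasing in the matrix order, (2.8) implies (2.9).

Conversely, $\Delta=\delta\delta^\top/r$ satisfies $\delta^\top\Delta^+\delta=r$ and turns (2.8) into (2.9).

*Part (iii).* For fixed $\Delta$, condition (2.8) describes a possibly degenerate ellipse in $\delta$. The extrema of $c_\Delta^\top\delta$ on it are the two square-root terms in (2.10).

The permitted set of $\Delta$ is closed. It is bounded because

$$
\det(I+\Delta\widehat W_j)\ge1+\operatorname{tr}(\Delta\widehat W_j).
$$

The compatible parameter set is therefore compact. It is also connected: first contract $\delta$ to zero, and then contract $\Delta$ to zero. Its image under the continuous map to $\operatorname{logit}S(u)$ is a closed interval with the stated endpoints. ∎

### A.4 Corollary 2.4

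For $a>0$, the function $e^r(1+a^2/r)$ has its unique minimum over $r>0$ where

$$
a^2=r^2/(1-r),\qquad 0<r<1.
$$

The minimum is $e^r/(1-r)$, which increases with $a$. Writing $v=1-r$ shows that, for $a\ge0$,

$$
e^r(1+a^2/r)\le p^{-2}\ \text{ for some }r>0
\quad\Longleftrightarrow\quad a\le t(p). \tag{A.6}
$$

We also need the function

$$
H(z)=-2\log\bar\Phi(z)-M(z)^2.
$$

It tends to zero as $z\to-\infty$, and

$$
H'(z)=2M(z)\{1-M'(z)\}=2M(z)\operatorname{Var}(Z\mid Z>z)>0. \tag{A.7}
$$

*Part (i).* Let $\delta$ be a multiple of $d$ with $\max_i\delta^\top\widehat W_i\delta\le t(p)^2$. By (A.6), condition (2.9) holds for some $r$.

The corresponding $\Delta=\delta\delta^\top/r$ satisfies $\Delta_{11}=\hat\lambda^2\Delta_{22}$, so the shape is unchanged. Since $\hat c^\top d=2\hat\lambda$, the shift $\hat c^\top\delta$ takes every value in $[-\kappa t(p),\kappa t(p)]$.

As $p\to0$, (2.11) gives $v\sim ep^2$ and hence $t(p)\sim e^{-1/2}/p$. By (A.7), $H>0$, so $G(1/p)^2<2\log(1/p)$. Proposition 2.1(iii) now gives the bound on $\hat b$.

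*Part (ii).* With equal covariances, (2.9) and (A.6) give the ellipse. All $\hat\tau_i$ equal $(\hat c^\top\widehat V\hat c)^{1/2}$.

Under the additional condition,

$$
\widehat V\hat c=\beta d,\qquad \beta=\hat\lambda\widehat V_{22}-\widehat V_{12}>0.
$$

It follows that $d^\top\widehat V^{-1}d=2\hat\lambda/\beta$ and

$$
\kappa^2=2\hat\lambda\beta=\hat c^\top\widehat V\hat c.
$$

Thus $\hat b=\kappa G(1/p)$.

For $p\le1/2$, taking $r=a^2$ in (A.6) gives

$$
t(p)^2\ge2\log(1/p)-\log2.
$$

The solution of $\bar\Phi(z)=p$ is nonnegative. By (A.7),

$$
2\log(1/p)-G(1/p)^2=H(z)\ge H(0)=2\log2-\frac2\pi>\log2.
$$

Therefore $t(p)>G(1/p)$. ∎

### A.5 Proposition 2.5

We first prove the upper bounds in (iii). They also show that $\gamma(p)<1$.

*Upper bounds.* Consider a normal variable $sZ$, $s\ne0$, retained with overall probability $1/x$. Let $f$ be its density after selection. Since $|z|\phi(z)\le\phi(1)$,

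$$
f(y)\le x\phi(1)/|y|.
$$

For $0<h<1$,

$$
2y-y^2\le1-h^2+\{h^2-(1-y)^2\}_+ .
$$

Integrating against $f$ gives

$$
g(x)\le1-h^2+x\phi(1)\Bigl\{2h-(1-h^2)\log\frac{1+h}{1-h}\Bigr\}.
$$

The case $s=0$ contributes zero and also obeys this bound. The right side is affine and increasing in $x$, so its value at $1/p$ bounds $\gamma(p)$.

Put $\zeta=p/\{2\phi(1)\}$ and $h=\tanh\zeta$. The bound becomes

$$
\gamma(p)\le\frac{\tanh\zeta}{\zeta}<1.
$$

Lambert's continued fraction

$$
\zeta\coth\zeta=1+\cfrac{\zeta^2}{3+\cfrac{\zeta^2}{5+\cdots}}
$$

then yields

$$
B(p)^2\le\frac1{\zeta\coth\zeta-1}\le\frac3{\zeta^2}+\frac15=\frac6{\pi ep^2}+\frac15.
$$

For the second bound, let $f\le x\phi$ be a selected standard normal density. Put $f_a(y)=\{f(y)-f(-y)\}_+$. Then $f-f_a$ is even, $f_a\le f$, and

$$
\int f_a\le\int\{x\phi(y)-f(-y)\}\,dy=x-1.
$$

By Cauchy–Schwarz,

$$
\Bigl(\int yf\Bigr)^2=\Bigl(\int yf_a\Bigr)^2\le(x-1)\int y^2f.
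$$

Hence $g(x)\le x-1$ and $\gamma(p)\le1/p-1$. This proves the second inequality in (2.14).

*Part (i).* Let $\xi=m-\mu$, which we may assume is nonzero. Put

$$
a_i=\xi^\top A_i\xi,\qquad \omega_i=a_i\Big/\sum_ja_j.
$$

Choose type $i$ with probability $\omega_i$, draw $Y$ from $f_i$, and set

$$
T=\xi^\top A_i(Y-\mu)/a_i.
$$

The definition of $m$ gives $ET=1$. Since $T-1=\xi^\top A_i(Y-m)/a_i$, the definition of $Q$ gives

$$
ET^2\le1+Q/\bar a.
$$

Given the type, $T$ is a centred normal variable retained with overall probability $1/x_i$. Condition (2.12), applied to $\xi$, gives $\sum_i\omega_ix_i\le1/p$. For every real $s$, therefore,

$$
2s-s^2ET^2\le\sum_i\omega_ig(x_i)\le\gamma(p).
$$

Taking $s=1/ET^2$ gives

$$
\frac{\bar a}{\bar a+Q}\le\frac1{ET^2}\le\gamma(p).
$$

This is (2.13), because $\bar a=\xi^\top\bar A\xi$. The bound for contrasts follows from Cauchy–Schwarz.

*Part (ii).* Given $\varepsilon>0$, choose positive weights $\omega_i$, values $x_i$, constants $s_i>0$ and selection functions $\pi_i$ with $E\pi_i(Z)=1/x_i$, such that $\sum_i\omega_ix_i\le1/p$ and

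$$
\sum_i\omega_ix_iE[\pi_i(Z)(2s_iZ-s_i^2Z^2)]\ge\gamma(p)-\varepsilon.
$$

Positive $s_i$ suffice, by reflection and continuity.

Take $\mu=0$, $A_i=k\omega_iI$ and $V_i=\operatorname{diag}(s_i^2,\varepsilon')$. These covariances have the form (2.1) for a sufficiently small common $\Omega$. Select on the first coordinate with probability $\pi_i(Y_1/s_i)$. Then (2.12) holds and $\bar A=I$.

Let $m_1$ and $J$ be the mean and second moment of the first coordinate in the $\omega$-mixture of published distributions. We have

$$
m_1^2/J\ge2m_1-J\ge\gamma(p)-\varepsilon.
$$

For sufficiently small $\varepsilon'$, $Q=J-m_1^2$. The left side of (2.13), divided by $Q$, is then $m_1^2/(J-m_1^2)$. Letting $\varepsilon\to0$ proves sharpness.

*The asymptotic value.* Take a common total covariance $V=I$ and $\mu=0$. Publish exactly when $Y_1\in[1,1+h]$, where $h$ is chosen to give probability $p$.

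As $p\to0$, we have $h\sim p/\phi(1)$. The published mean of $Y_1$ tends to one, and its variance is asymptotic to $h^2/12$.

Let $\widehat V$ be the published covariance. For a sufficiently small common within-study covariance $\Sigma$, the fitted heterogeneity $\widehat V-\Sigma$ is positive definite. The fitted weights $A_i=\widehat V^{-1}$ give $Q=1$ and

$$
(m-\mu)^\top\bar A(m-\mu)\sim\frac{12\phi(1)^2}{p^2}=\frac6{\pi ep^2}.
$$

Together with (2.13) and (2.14), this proves the remaining assertions. ∎
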